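# Quark-Hadron Duality in Semi-Inclusive Scattering from Confined Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-inclusive duality asserts that the excitation and decay of nucleon resonances add up to a quark distribution times a fragmentation function. I derive the Bjorken limit of this resonance sum for relativistic quarks in a three-dimensional confining potential, with pions emitted at lowest order. The outcome is governed by the asymptotic string tension $\kappa$. For $\kappa=0$ duality is exact, including the $x$ and $z$ dependence and unfavored fragmentation. For linear confinement the yield from the quark's outward flight scales, but its fragmentation function depends on the impact parameter and is not universal. For faster growing potentials the yield vanishes.

## 1. Introduction

Confined quarks can behave as if they were free, and sums over hadronic resonances can reproduce parton cross sections. Bloom and Gilman [1] discovered this duality in inclusive electron scattering, and it has since been exhibited in several confining models [2–4].

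Much less is known when a meson $M$ is detected. Melnitchouk [5] wrote down the heuristic relation
$$
\sum_{N^*,\tilde N^*}F_{\gamma^*N\to N^*}\,\mathcal D_{N^*\to\tilde N^*M}\ \sim\ \sum_a e_a^2\,f_a(x)\,D_a(z), \tag{1}
$$
where $F$ and $\mathcal D$ describe the excitation and decay of resonances, and $f_a$ and $D_a$ are the distribution and fragmentation functions for flavor $a$. Close and Isgur [6], and then Close and Melnitchouk [7], verified a coherent version of (1) for ratios of yields by summing spin-flavor weights over the $\mathbf{56}^+$ and $\mathbf{70}^-$ multiplets. Signs of this duality have been seen at Jefferson Lab [8]. Ref. [7] leaves open the derivation of the $z$ dependence, the transverse momentum dependence and unfavored fragmentation.

These features do not follow from inclusive duality, because a fast meson takes a time proportional to its energy to form [9]. Throughout that time the confining force acts on the quark [10]. Einhorn [11] found that confinement spoils the naive parton description of fragmentation in two-dimensional QCD. Collins and Rogers [12] have asked how string-like forces fit into factorization.

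Here I evaluate the full resonance sum in three space dimensions for a class of confining Hamiltonians, and determine when (1) holds.

## 2. Inclusive Duality for Confined Quarks

Consider $N$ quarks with mass $m>0$, spin and two flavors, bound to a static core:
$$
H=\sum_i\big[\varepsilon(\mathbf p_i)+V(r_i)\big]+\sum_{i<j}W_{ij},\qquad \varepsilon(\mathbf p)=\sqrt{\mathbf p^2+m^2}.
$$
This extends the model of Paris and Pandharipande [4]. The $W_{ij}(\mathbf r_i,\mathbf r_j)$ are continuous, compactly supported Hermitian matrices that preserve the flavor of each quark. They may break SU(6).

The potential $V\ge0$ is continuous and tends to infinity, so $H$ has a complete discrete set of states $|n\rangle$ with energies $E_n$. The target is $|0\rangle$. I assume either that $V/r\to\infty$, denoted $\kappa=\infty$, or that $V$ is $C^3$ at large $r$ with
$$
V'\to\kappa\in[0,\infty),\qquad V''=O(r^{-1}),\qquad V'''=O(r^{-2}). \tag{2}
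$$
Logarithmic growth and all positive powers are covered. In the rest of this section $\kappa<\infty$.

The photon has momentum $\mathbf q=q\hat{\mathbf z}$ and energy $\nu$. The Bjorken limit is $q\to\infty$ at fixed $x\equiv q-\nu$, which is the Nachtmann variable times the target mass. Below, $C$ denotes constants independent of $q$, and $o(1)$ in a vector equation refers to the norm.

The transverse current is
$$
J=\sum_ie_i\,e^{iqx_{3i}}j_q(\mathbf p_i),\qquad
j_q(\mathbf p)=\frac{\bar u(\mathbf p+\mathbf q)\gamma^1u(\mathbf p)}{\sqrt{4\varepsilon(\mathbf p+\mathbf q)\varepsilon(\mathbf p)}}.
$$
The matrices $j_q$ have norm at most one and converge pointwise to $j_\infty$, with $j_\infty^\dagger j_\infty=(1-p_3/\varepsilon)/2$. We may therefore replace $j_q$ by $j_\infty$.

Single out quark $i$, with position $(b,x_3)$, where $b$ is the two-dimensional impact parameter. Let $H_s$ be the Hamiltonian of the other quarks, with eigenstates $|\lambda\rangle$ and energies $E_\lambda$. Put
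$$
K=p_3+V+\sum_{j\ne i}W_{ij}+H_s .
$$
Finite sums of $C_c^\infty$ functions times states $|\lambda\rangle$ form a core $\mathcal C$ for $K$. On it $e^{-iqx_3}(H-q)e^{iqx_3}\to K$, since $\varepsilon(\mathbf p+\mathbf q)-q$ tends to $p_3$ and is bounded by $m+|\mathbf p|$. By the Trotter–Kato theorem [13], convergence of self-adjoint operators on a core of the limit implies strong convergence of their unitary groups. Thus at fixed $t$,
$$
e^{-iHt}e^{iqx_3}\psi=e^{iq(x_3-t)}e^{-iKt}\psi+o(1). \tag{3}
$$

For $\mathbf y=(b,\xi)$ and $t$ above some fixed $t_1$,
$$
\Big|V(|t\hat{\mathbf z}+\mathbf y|)-V(t)-V'(t)\xi-\tfrac12V''(t)\xi^2-\frac{V'(t)}{2t}b^2\Big|\le \frac{C|\mathbf y|^3}{t^2}. \tag{4}
$$
For $|\mathbf y|\le t/2$ this is Taylor's theorem with (2). Otherwise each term obeys the bound separately.

Let $\Theta(t)=\int_0^tV$, and let $\beta(t)$ be a primitive of $V'(t)/t$, chosen to vanish at infinity if it has a limit there. Integrating (4), we can choose a solution of $\partial_3\chi=V$ such that, for bounded $\mathbf y$,
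$$
\chi(b,t+\xi)=\Theta(t)+V(t)\xi+\tfrac12V'(t)\xi^2+\tfrac12\beta(t)b^2+O(1/t). \tag{5}
$$
The Wilson line of the model is
$$
\mathcal W_i=\lim_{t\to\infty}e^{i(p_3+H_s)t}e^{i\chi}e^{-iKt}. \tag{6}
$$
The operator under the limit is unitary and commutes with $\mathbf r_i$. On states of bounded support it becomes independent of $t$ once the quark has left the range of $W_{ij}$. Hence $\mathcal W_i$ exists, is unitary, and transforms $K$ into $p_3+H_s$.

Let $\Phi_{ia\lambda}(b,p_3)$ be the component of $\mathcal W_i\,j_\infty(\mathbf p_i)|0\rangle$ with flavor $a$ and spectator state $\lambda$. Define the spin matrix
$$
\hat f_a(x,b)=\sum_{i,\lambda}\Phi_{ia\lambda}\Phi_{ia\lambda}^\dagger\Big|_{p_3=E_0-E_\lambda-x},
\qquad f_a(x)=\int d^2b\ \mathrm{tr}\,\hat f_a(x,b).
$$
Fourier transforming $\Phi_{ia\lambda}$ in $b$ before taking the trace defines $f_a(x,p_\perp)$.

With $F_n=\langle n|J|0\rangle$, Eq. (3) gives inclusive duality:
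$$
\sum_n|F_n|^2\,h(q+E_0-E_n)\to\sum_ae_a^2\int dx\,h(x)f_a(x). \tag{7}
$$
Indeed, for $h=e^{i\tau x}$ the cross terms between different quarks vanish by the Riemann–Lebesgue lemma. Lévy's continuity theorem extends the result to bounded continuous $h$. The survival of final-state interactions in $f_a$ is known [4,14].

## 3. The Bounds of Semi-Inclusive Duality

A quark emits a pion of mass $\mu>0$, momentum $\mathbf k$ and energy $\omega$ through the pseudoscalar vertex $\mathcal V=\sum_j\mathcal V_j$, with
$$
(\mathcal V_j\psi)(\mathbf p',\mathbf k)=\frac{g\,\tau_\pi\,G(M^2)\ \boldsymbol\sigma\cdot\mathbf n}{\sqrt{8(2\pi)^3\varepsilon\varepsilon'\omega}}\,\psi(\mathbf p),\qquad
\mathbf n=\sqrt{\frac{\varepsilon'+m}{\varepsilon+m}}\,\mathbf p-\sqrt{\frac{\varepsilon+m}{\varepsilon'+m}}\,\mathbf p'. \tag{8}
$$
Here $\mathbf p=\mathbf p'+\mathbf k$, $\varepsilon'=\varepsilon(\mathbf p')$, and $\boldsymbol\sigma\cdot\mathbf n=\bar u(\mathbf p')\gamma_5u(\mathbf p)$. The form factor $G$ is a smooth function of the invariant mass $M$ of the outgoing quark and pion, and vanishes above an arbitrary cutoff $\Lambda$. On flavor $a$ the isospin matrix gives $\tau_\pi^\dagger\tau_\pi=I_a$, with $I_u=2,1,0$ for $\pi^+,\pi^0,\pi^-$.

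Give the intermediate resonances the line shape
$$
\Delta(E)=-iq\,\hat w(qE),\qquad \hat w(\delta)=\int_0^\infty ds\,w(s)e^{is\delta},
$$
where $w$ is any integrable function. The choice $w=e^{-\gamma s/2}$ gives the Breit–Wigner form $1/(E+i\Gamma/2)$, with the time-dilated width $\Gamma=\gamma/q$. The hadronic side of (1) is then
$$
\frac{d\mathcal N}{dx\,d^3k}=\sum_{n'}\Big|\sum_n\mathcal D_{n\to n'}(\mathbf k)\,\Delta(E_0+\nu-E_n)\,F_n\Big|^2\delta(E_{n'}+\omega-E_0-\nu), \tag{9}
$$
where $\mathcal D_{n\to n'}(\mathbf k)=\langle n',\mathbf k|\mathcal V|n\rangle$.

Limits of (9) are taken after integration with bounded continuous weights $h(x)\varphi(\mathbf k/q)$, where $\varphi=0$ for $|\mathbf k|<z_0q$ and $z_0>0$ is arbitrary. When a transverse variable is displayed, a bounded continuous weight in that variable is included. All the limits are concentrated on $\mathbf k/q=z\hat{\mathbf z}$ with $0<z<1$.

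The results involve the collinear vertex for a parent quark of momentum $qP$,
$$
v(z,P,\ell)=\frac{g\tau_\pi G(M^2)\,(\sigma_\perp\!\cdot\ell+\zeta m\sigma_3)}{8\pi^{3/2}\sqrt z\,(P-z)},\qquad
M^2=\frac{\ell^2+m^2}{1-\zeta}+\frac{\ell^2+\mu^2}{\zeta}, \tag{10}
$$
where $\zeta=z/P$ and $\ell$ is the relative transverse momentum. It is zero unless $0<z<P$.

**(i) Sublinear confinement.** *If $\kappa=0$, then*
$$
\frac{d\mathcal N}{dx\,dz}\to\sum_ae_a^2\,f_a(x)\,D^0_a(z),\qquad D^0_a(z)=\int d^2\ell\,D^0_a(z,\ell), \tag{11}
$$
*with the same $f_a$ as in (7), and*
$$
D^0_a(z,\ell)=\frac{I_ag^2|G|^2(\ell^2+z^2m^2)}{64\pi^3z(1-z)^2}\,\Big|\hat w\Big(\frac{M^2-m^2}{2}\Big)\Big|^2,\qquad \zeta=z. \tag{12}
$$
*If also $\int^\infty V'\,dr/r$ converges, then*
$$
\frac{d\mathcal N}{dx\,dz\,d^2k_\perp}\to\sum_ae_a^2\int d^2p_\perp\,f_a(x,p_\perp)\,D^0_a(z,k_\perp-zp_\perp). \tag{13}
$$

The function $D^0$ is independent of $V$, $W$ and the target. For Breit–Wigner resonances, letting $\gamma\to0$ in (12) gives
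$$
D^0_a(z,\ell)=\frac{I_ag^2|G|^2}{16\pi^3}\,\frac{z(\ell^2+z^2m^2)}{[\ell^2+z^2m^2+(1-z)\mu^2]^2}.
$$
This is the elementary fragmentation function of a free quark, Eq. (17) of Ref. [15], with form factor $G$. The resonance sum reproduces its normalization as well as its shape. Unfavored fragmentation arises from two successive decays and also factorizes, as shown in Eq. (26).

The interference in (9) is essential. If $W$ conserves parity, then $|\mathcal D_{n\to n'}(\mathbf k)|$ is even in $\mathbf k$ for parity eigenstates. Reading (1) as a sum of probabilities would put as many pions backward as forward.

**(ii) Linear confinement.** *Let $0<\kappa<\infty$, and let $w$ vanish for $s>1/\kappa$, so that the resonance decays before the quark turns around. Then*
$$
\frac{d\mathcal N}{dx\,dz}\to\sum_ae_a^2\int d^2b\ \mathrm{tr}\big[\hat f_a(x,b)\,D_a^\kappa(z,b)\big]. \tag{14}
$$
*Here $D_a^\kappa$ is the flavor-$a$ block of $\int d^2c\,T^\dagger T$. With $P=1-\kappa s$ and $P'=P-z$,*
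$$
T(z,b,c)=\int_0^{(1-z)/\kappa}ds\,w(s)\,e^{i\vartheta(s)}\,\frac P{P'}\,\tilde v_s\Big(\frac{Pc-b}{P'}\Big), \tag{15}
$$
$$
\tilde v_s(\rho)=\int\frac{d^2\ell}{2\pi}\,v(z,P,\ell)\,\exp\Big(i\ell\cdot\rho+\frac{isP\ell^2}{2zP'}\Big),
$$
$$
\frac{d\vartheta}{ds}=\frac\kappa{2s}\Big[\frac{(b-zc)^2}{P'^2}-\frac{b^2}{P^2}\Big]+\frac{m^2}{2P'}-\frac{m^2}{2P}+\frac{\mu^2}{2z}.
$$
*The distribution of $k_\perp/\ln q$ is obtained by inserting $\delta^2(k_\perp/\ln q+z\kappa b)$ in (14). For general $w$, these statements hold up to an asymptotic error of at most $C\|w\|_1\int_{1/\kappa}^\infty|w|\,ds$.*

For Breit–Wigner resonances the error is $O(e^{-\gamma/2\kappa})$ at fixed $\gamma$. The integration constant in $\vartheta$ drops out of $D^\kappa$.

The dependence on $b$ has a simple origin. At distance $t$ the string exerts a transverse force $-\kappa b/t$. Each doubling of the flight time supplies the same kick, so the quark is still being deflected while the pion forms. Consequently the yield in (ii) at bounded $k_\perp$ tends to zero for every target. I show below that integrating over $k_\perp$ does not restore a universal fragmentation function.

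**(iii) Superlinear confinement.** *If $\kappa=\infty$, the yield (9) tends to zero.*

Within this class of models, the parton formula (11) therefore holds for all Hamiltonians of tension $\kappa$ and all line shapes if and only if $\kappa=0$.

## 4. Summing the Resonances

The derivation follows the struck quark for times $t=qs$. It uses two standard devices: wave packets in a quadratically approximated potential [16], and phases that absorb long-range forces [17].

### A uniform bound

Multiply $\mathcal V$ by a smooth cutoff in $\mathbf k/q$ that equals one for $|\mathbf k|\ge z_0q$ and zero for $|\mathbf k|\le z_0q/2$. This does not change the yield, and I leave it implicit. With $H'=H+\omega$, the amplitudes in (9) are the components of $\Omega J|0\rangle$, where
$$
\Omega=-i\int_0^\infty ds\,w(s)\,e^{iH'qs}\,q\mathcal V\,e^{-iHqs}.
$$

Put $E=\varepsilon'+\omega=\sqrt{\mathbf p^2+M^2}$. On the support of the vertex, $E\ge z_0q/2$ and $mE/\Lambda\le\varepsilon\le E$. It follows that
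$$
\mathbf n^2=2(\varepsilon\varepsilon'-\mathbf p\cdot\mathbf p'-m^2)\le M^2-m^2-\mu^2 .
$$
At fixed $\mathbf p$, two-body phase space gives
$$
\frac{d^3k}{4\varepsilon'\omega}=\frac{k^*}{8ME}\,dM^2\,d\Omega^*,
$$
where $k^*\le M/2$ is the momentum in the pair rest frame. The squared kernel of (8) thus integrates to at most $C/q^2$. Hence
$$
\|q\mathcal V\|\le C,\qquad\|\Omega\|\le C\|w\|_1, \tag{16}
$$
with $C$ independent of $V$ and $W$.

This proves that the resonance sum converges in norm. It also shows that the scaling of the widths is necessary, since for $q\Gamma\to\infty$ the Breit–Wigner yield is $O((q\Gamma)^{-2})$. Applied to the part of $w$ beyond $1/\kappa$, it gives the error term in (ii). By approximation in $L^1$, we may assume in proving (i) and (ii) that $w$ has compact support in $(s_*,1/\kappa)$ for some $s_*>0$. Put $t_*=qs_*$.

Extend $w$ by zero to negative $s$. Shifting the integration variable gives, for fixed $\tau$,
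$$
\|e^{-i\tau H'}\Omega-\Omega e^{-i\tau H}\|\le C\|w(\cdot+\tau/q)-w\|_1\to0. \tag{17}
$$
The weight in $x$ can therefore be moved to the photon vertex.

### The flight of the struck quark

For $0<\eta\le1$ put $P=\eta-V(t)/q$, which tends to $\eta-\kappa s$ at $t=qs$. We use only time intervals on which $P$ stays bounded away from zero. Let $(S_P\Phi)(b)=P\Phi(Pb)$, and define a unitary map $U_\eta(t)$ by
$$
[U_\eta(t)\Phi](b,t+\xi)=e^{iqP\xi-i\Theta(t)}\,\Phi_t(b,\xi),
$$
$$
\Phi_t=e^{-iV'(t)\xi^2/2-iH_st}\,e^{-isp_\perp^2/2P}\,S_P\,e^{-i\alpha_\eta(t,b)}\,\Phi, \tag{18}
$$
$$
\partial_t\alpha_\eta=\frac{V'(t)\,b^2}{2tP^2}+\frac{m^2}{2qP}.
$$
For the initial quark choose $\alpha_1(t_1,b)=\beta(t_1)b^2/2$. For a quark after emission choose $\alpha_\eta(t_*,b)=0$.

The profile solves exactly
$$
i\partial_t\Phi_t=\Big[\frac{p_\perp^2+m^2}{2qP}+\frac{V'b^2}{2t}+\frac{V''\xi^2}2+H_s\Big]\Phi_t. \tag{19}
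$$
To check this, use $dP/ds=-V'$ and $S_P=\exp[\tfrac i2\ln P\,(b\cdot p_\perp+p_\perp\cdot b)]$. Moving $V'b^2/2s$ through the free propagator turns it into
$$
\frac{V'b^2}{2s}+\frac{V'}{2P}(b\cdot p_\perp+p_\perp\cdot b)+\frac{sV'}{2P^2}p_\perp^2.
$$
These terms are produced, respectively, by the $s$ derivatives of $\alpha_\eta$, of $S_P$, and of the factor $1/P$ in the propagator.

Direct differentiation now shows that $(H-i\partial_t)U_\eta\Phi$ consists of three terms acting on $\Phi_t$. The first is the remainder in (4). The second is $\sum_jW_{ij}$, which obeys the same bound because it vanishes for $|\mathbf y|<t/2$ at large $t$. The third is the kinetic remainder, for which
$$
\Big|\varepsilon(\mathbf p+qP\hat{\mathbf z})-qP-p_3-\frac{p_\perp^2+m^2}{2qP}\Big|\le \frac{C(m+|\mathbf p|)^3}{q^2}.
$$
Duhamel's formula gives
$$
\|e^{-iH(t''-t')}U_\eta(t')\Phi-U_\eta(t'')\Phi\|
\le C\int_{t'}^{t''}dt\Big[\frac{\|(m+|\mathbf p|)^3\Phi_t\|}{q^2}+\frac{\||\mathbf y|^3\Phi_t\|}{t^2}\Big]. \tag{20}
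$$
By (18), moments of $\Phi_t$ are moments of $\Phi$ after the substitutions
$$
b\to \frac bP+s(p_\perp-\nabla\alpha_\eta),\qquad p_\perp\to P(p_\perp-\nabla\alpha_\eta),\qquad p_3\to p_3-V'\xi .
$$

Call a $q$-dependent profile *tame* if it involves a fixed finite set of states $|\lambda\rangle$ and each of its moments in $\mathbf y$ and $\mathbf p$ grows at most like a power of $\ln q$. Norms include integration over any pion variables. For a tame profile and times $t',t''$ proportional to $q$, the right side of (20) tends to zero.

Early times need a separate estimate. Take $\eta=1$ and a fixed $\Phi\in\mathcal C$. The coefficient of $b^2$ in $\alpha_1$ is $O(\ln q)$, so the two norms in (20) are $O(\ln^3q)$ and $O(1+(t/q)^3\ln^3q)$. The error between a fixed time $t_0$ and $qs$ is at most
$$
C/t_0+C\ln^3q/q .
$$
At $t_0$, Eqs. (3), (5) and (6) show that $e^{-iHt_0}e^{iqx_3}\mathcal W_i^\dagger\Phi$ differs from $U_1(t_0)\Phi$ by $O(1/t_0)+o(1)$. Letting $q\to\infty$ and then $t_0\to\infty$ proves
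$$
e^{-iHqs}e^{iqx_3}\psi=U_1(qs)\,\mathcal W_i\psi+o(1),\qquad 0<s<1/\kappa. \tag{21}
$$
By density this holds for every $\psi$.

### Pion emission

Apply $q\mathcal V$ to $U_\eta(t)\Phi$, with $t=qs$ and $\Phi$ tame. Emission from a spectator requires $\varepsilon(\mathbf p_j)\ge mz_0q/2\Lambda$. That part of a fixed state $|\lambda\rangle$ tends to zero, so by (16) only the struck quark contributes.

Up to $o(1)$, its momentum lies within $q^{1/4}$ of $qP\hat{\mathbf z}$. Put $z=k_3/q$, $\zeta=z/P$, $\ell=k_\perp-\zeta p_\perp$ and $P'=P-z$. The condition $M\le\Lambda$ keeps $\ell$ bounded and $\zeta$ in a compact subset of $(0,1)$. Uniformly in this region, $M^2$ is given by (10) up to $O(q^{-1/2})$, and
$$
\mathbf n=\frac{(\ell,\zeta m)}{\sqrt{1-\zeta}}+O(q^{-1/2}),\qquad
\omega t=zqt+s\,\frac{k_\perp^2+\mu^2}{2z}+O(q^{-1}).
$$
With pion states normalized in $dz\,d^2k_\perp$, the kernel of $q\mathcal V$ is therefore $v(z,P,\ell)+o(1)$. The longitudinal recoil factor $e^{-izq(t+\xi)}$ changes $\eta$ to $\eta-z$ and cancels the leading phase of $e^{i\omega t}$.

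The transverse propagators combine through the identity
$$
\frac{p_\perp'^2}{2P'}+\frac{k_\perp^2}{2z}-\frac{p_\perp^2}{2P}=\frac{P\ell^2}{2zP'}.
$$
Let $b'$ and $c$ be conjugate to $p'_\perp$ and $k_\perp$. Then $\ell$ is conjugate to $c-b'$, and $p_\perp$ is conjugate to $(P'b'+zc)/P$. Including the two dilations, and writing $B'=P'b'$, we find
$$
e^{i\omega t}\,q\mathcal V\,U_\eta(t)\Phi=U_{\eta-z}(t)\,\Xi_s+o(1), \tag{22}
$$
$$
\Xi_s(z,B',c,\xi)=\frac P{P'}\,\tilde v_s\Big(\frac{Pc-B}{P'}\Big)\,
e^{i[\alpha_{\eta-z}(t,B')-\alpha_\eta(t,B)+s\mu^2/2z]}\,\Phi(B,\xi), \tag{23}
$$
where $B=B'+zc$. This relation expresses angular momentum conservation. Since $\tilde v_s$ is a Schwartz function, $\Xi_s$ is again tame.

### The limiting yield

Take $\mathcal W_i\psi\in\mathcal C$. Combine (21) and (22), and use (20) to propagate the daughter quark back to $t_*$.

Apart from the $s$-independent term $-\alpha_1(t_*,B)$, the phase in (23) converges pointwise to $\vartheta(s)$. The factor involving $\tilde v_s$ converges in $L^2$. Dominated convergence, justified in $s$ by (16), gives
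$$
\Omega\,e^{iqx_3}\psi=-i\,e^{iHt_*}U_{1-z}(t_*)\,e^{-i\alpha_1(t_*,B)}\,T(z,B,c)\,(\mathcal W_i\psi)(B,\xi)+o(1). \tag{24}
$$
Both sides are uniformly bounded operators on $\psi$, so this extends to all $\psi$.

Now take $h=e^{i\tau x}$. By (17) and (3), this weight acts on $\mathcal W_i\psi$ as $h(E_0-p_3-H_s)$.

Contributions from different struck quarks become orthogonal. After removal of the common factor $e^{iHt_*}$, quark $i$ is at $x_3=t_*+O(1)$ while the others stay near the core. This turns the square of the sum of charges into the sum of squares.

In each diagonal term $k_\perp/q\to0$, so $\varphi(\mathbf k/q)$ becomes $\varphi(z\hat{\mathbf z})$ and the unitary factors in (24) cancel. The change $(B',c)\to(B,c)$ has unit Jacobian, and integration over $c$ gives (14). Lévy's theorem, applied with $\varphi\ge0$, extends the result to all bounded continuous $h$.

For $\kappa=0$ we have $P=1$, and the phases in (15) combine into $s(M^2-m^2)/2$. Parseval's identity in $(c-b)/(1-z)$ then gives $D^\kappa_a(z,b)=D^0_a(z)$ times the unit spin matrix. This proves (11) and (12).

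For the transverse spectrum, write $\alpha_1(t_*,B)=\beta_qB^2/2+\mathrm{const}$. This phase shifts $k_\perp=-i\partial_c|_{B'}$ by $-z\beta_qB$. From (18),
$$
\beta_q=\beta(t_*)+\int_{t_1}^{t_*}\frac{V'(t)}{t}\,(P^{-2}-1)\,dt. \tag{25}
$$
Since $P^{-2}-1=O(V/q)$, the integral is $O(1)$ in general and $o(1)$ for $\kappa=0$.

Under the hypothesis of (13), $\beta_q\to0$. The momentum representation then gives $k_\perp=\ell+zp_\perp$, which proves (13). For $\kappa>0$, instead, $\beta_q/\ln q\to\kappa$, and so $k_\perp/\ln q\to-z\kappa B$. This completes (i) and (ii).

### Loss of universality

The modulus of the integrand in (15) is a fixed square-integrable function of $c-b/P(s)$. For $\kappa>0$ and $s\ne s'$, the centers separate as $|b|\to\infty$, so the overlap tends to zero. Dominated convergence in $s$ and $s'$ gives
$$
\lim_{|b|\to\infty}D_a^\kappa(z,b)=0 .
$$
At fixed $b$, by contrast, dominated convergence gives $D_a^\kappa\to D_a^0$ as $\kappa\to0$. Thus wherever $D_a^0\neq0$, the function $D_a^\kappa$ is nonzero and depends on $b$ for small $\kappa>0$.

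To see the effect on actual ground states, take $W=0$ and $V=\kappa\max(r-R,0)$. Trial functions supported in $r<R$ show that $\langle\varepsilon-m\rangle\to0$ as $R\to\infty$. The momentum of $j_\infty|0\rangle$ concentrates at zero, so by the uncertainty principle its weight in any bounded range of $b$ vanishes.

With $h=1$, the yield (14) therefore tends to zero as $R\to\infty$. Meanwhile $\int f_a\,dx$ tends to half the number of quarks of flavor $a$. No nonzero fragmentation function can describe all these targets, although they share the same tension. The error bound in (ii) shows that (11) also fails for Breit–Wigner resonances, at fixed $\gamma$, for every sufficiently small $\kappa>0$ and large $R$.

### Unfavored fragmentation

Let $\kappa=0$ and allow two successive decays, with both pion momenta above $z_0q$. The amplitude is
$$
\sum_{n_1,n_2}\mathcal D_{n_2\to n'}(\mathbf k_2)\,\Delta(E_0+\nu-\omega_1-E_{n_2})\,\mathcal D_{n_1\to n_2}(\mathbf k_1)\,\Delta(E_0+\nu-E_{n_1})\,F_{n_1}+(1\leftrightarrow2).
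$$
It is an integral over emission times $s_1<s_2$ with weight $w(s_1)w(s_2-s_1)$. The bound (16) applies at each vertex. The argument for (17) applies too, since a common time shift changes only $w(s_1)$.

Emission preserves tameness, so (20) and (22) can be used twice. The phase $\beta_qB^2/2$ factors out as in (24), because both vertices conserve $B$. All other phases tend to their free values. The yield therefore tends to
$$
\sum_ae_a^2\,f_a(x)\int d^2k_1\,d^2k_2\ \tfrac12\,\mathrm{tr}\,(T_2^\dagger T_2)_{aa}, \tag{26}
$$
$$
T_2=v\Big(z_2,1-z_1,k_2+\frac{z_2k_1}{1-z_1}\Big)\,v(z_1,1,k_1)\,\hat w(\delta_2)\,\hat w(\delta_1+\delta_2)+(1\leftrightarrow2).
$$
Here $k_{1,2}$ are transverse to the initial quark. In terms of the pair masses $M_{1,2}$ at the two vertices,
$$
\delta_1=\frac{M_1^2-m^2}{2},\qquad \delta_2=\frac{M_2^2-m^2}{2(1-z_1)}.
$$
Only the spin trace appears, because rotations about the axis and reflections make the integrated spin matrix a multiple of the identity. The channel $u\to d\,\pi^+\to u\,\pi^+\pi^-$ gives unfavored $u\to\pi^-$ fragmentation at order $g^4$.

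### Superlinear confinement

It remains to prove (iii). By (16) it suffices to treat $\Psi(t)=e^{-iHt}e^{iqx_3}\psi$ with $\psi\in C_c^\infty$. Energy conservation gives $\langle V(r_j)\rangle\le Cq$. Since $V/r\to\infty$, it follows that $\langle r_j\rangle/q\to0$ for every quark, uniformly in $t$.

Put $Y_s=q\mathcal V\Psi(qs)$, and let $Z_{\mathbf u}$ translate the pion momentum by $\mathbf u/q$ for fixed $\mathbf u$. In $\mathcal V_j\Psi$ this shifts the kernel and multiplies $\Psi$ by $e^{i\mathbf u\cdot\mathbf r_j/q}$. The second change is $o(1)$ by the bound on $\langle r_j\rangle$.

For the first change, note that on the support of the kernel $\varepsilon$, $\varepsilon'$ and $\omega$ are all comparable to $E$. The velocities of the outgoing pair differ by $O(1/E)$. Hence
$$
\nabla_kM^2=2\varepsilon'\Big(\frac{\mathbf k}{\omega}-\frac{\mathbf p'}{\varepsilon'}\Big)
$$
is bounded, as is $\nabla_k\mathbf n$. The gradient of the kernel is then $O(E^{-3/2})$. The phase-space estimate used for (16) shows that the shift changes $q\mathcal V$ by $O(1/q)$. Thus $Z_{\mathbf u}Y_s=Y_s+o(1)$.

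Insert $Z_{\mathbf u}$ on both sides of the overlap
$$
O(s,s')=\langle Y_{s'},e^{iH'q(s-s')}Y_s\rangle .
$$
This changes $O$ by $o(1)$. It also inserts the factor $e^{i(s-s')\mathbf u\cdot\hat{\mathbf k}}$, up to $o(1)$, because
$$
q\,[\omega(\mathbf k+\mathbf u/q)-\omega(\mathbf k)]=\mathbf u\cdot\hat{\mathbf k}+o(1)
$$
uniformly on the support. Averaging $\mathbf u$ over a unit Gaussian gives
$$
O(s,s')=e^{-(s-s')^2/2}\,O(s,s')+o(1).
$$
Hence $O\to0$ for $s\ne s'$. Finally,
$$
\|\Omega e^{iqx_3}\psi\|^2=\iint ds\,ds'\ \overline{w(s')}\,w(s)\,O(s,s')\to0
$$
by dominated convergence, which proves (iii).

## 5. Conclusion

For sublinear confinement, the coherent form of the semi-inclusive duality relation is an exact scaling law. The resonances reproduce the inclusive quark distribution multiplied by the fragmentation function of a free quark. This supplies the $z$ dependence, the transverse momentum dependence and the unfavored channel that spin-flavor sums leave undetermined.

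Linear confinement is the threshold at which this law fails, although inclusive duality still holds. The formation time of the pion and the stopping time of the quark then both grow like $q$, and the product in (1) is replaced by the impact-parameter integral (14).

These are asymptotic results for a model with a static core, prescribed line shapes and tree-level pion emission. For linear confinement, emission after the quark turns around has been bounded but not computed. The model has no string breaking, so (14) is not a claim that factorization fails in QCD. It does show that an unbroken confining force can violate factorization at leading power.

Including string breaking is the natural next step. At Jefferson Lab or an electron-ion collider, a remnant of the effect found here would appear as a correlation between pion multiplicities and the transverse size of the target at given $x$.
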